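\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[The sharp decay threshold for symmetric Choquard equations]
{The sharp decay threshold for symmetric positive solutions to Choquard equations with potentials}
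\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Choquard equations whose potential has a positive limit $V_\infty$ at infinity and is invariant under a group $G$ of linear isometries, the smallest orbit of $G$ on the sphere being finite with at least two points. We find an explicit constant $\kappa_G>0$ such that, for every admissible exponent, a positive $G$-invariant solution of least action exists whenever
$\limsup |x|^{N-\alpha}(V(x)-V_\infty)<\kappa_G$. This condition is optimal for all such groups and all exponents. For cylindrical symmetry, and in a range of exponents containing the physical case, we also construct potentials at the threshold for which there is no positive invariant solution at any action level.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with positive solutions of the Choquard equation
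\begin{equation}\label{PV}\tag{$P_V$}
-\Delta u+V(x)u=(I_\alpha*|u|^p)|u|^{p-2}u,\qquad u\in H^1(\R^N),
\end{equation}
where $N\ge2$, $0<\alpha<N$ and
\[
I_\alpha(x)=\frac{A_\alpha}{|x|^{N-\alpha}},\qquad
A_\alpha=\frac{\Gamma(\frac{N-\alpha}2)}{\Gamma(\alpha/2)2^\alpha\pi^{N/2}}.
\]
The exponent and the potential always satisfy
\begin{gather}
\frac{N-2}{N+\alpha}<\frac1p<\frac N{N+\alpha},\label{range}\\
V\in C^0(\R^N),\qquad \inf V>0,\qquad \lim_{|x|\to\infty}V(x)=V_\infty\in(0,\infty).\label{V1}
\end{gather}
The physical case is $N=3$, $\alpha=p=2$ (see \cite{Lieb}).

If $V\le V_\infty$, concentration-compactness \cite{Lions} gives a solution of least action. In general, minimizing sequences may escape to infinity, where they resemble solutions of
\begin{equation}\label{Pinf}\tag{$P_\infty$}
-\Delta u+V_\infty u=(I_\alpha*|u|^p)|u|^{p-2}u,\qquad u\in H^1(\R^N).
\end{equation}
Symmetry makes this escape more expensive. Suppose that $V$ is invariant under a closed subgroup $G$ of $O(N)$, and set
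\[
\ell(G)=\min_{|z|=1}\#Gz,\qquad \Sigma=\{z\in S^{N-1}:\#Gz=\ell(G)\}.
\]
Let $c_V^G$ be the infimum of the action over the $G$-invariant part of the Nehari set.

When $\ell(G)=\infty$, no rate of convergence of $V$ is needed \cite{CCS}. For finite $\ell(G)$, the known results require $(V-V_\infty)^+$ to decay fast. Clapp and Salazar \cite{CS} treated $p\ge2$ and $\ell(G)\ge3$ under an exponential bound. Maia, Pellacci and Schiera \cite{MPS} reached $\ell(G)\ge2$. For $p<2$ they assume
\begin{equation}\label{old}
V(x)\le V_\infty+A_0(1+|x|)^{-\beta},\qquad \beta>\frac{N-\alpha}{2-p}.
\end{equation}
For $p\ge2$ they assume exponential decay at a rate depending on $G$, and the case $p=2$, $\alpha>N-\frac12$ is left out. See \cite{MPS2} for potentials without symmetry.

Here we determine the exact threshold. Its order is $|x|^{-(N-\alpha)}$ for every $p$, and its constant is
\begin{equation}\label{kappa}
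\kappa_G=\frac{A_\alpha}{p}\,\sup_\omega\frac{\|\omega\|_p^{2p}}{\|\omega\|_2^2}\,\sup_{z\in\Sigma}\cR(z),
\qquad \cR(z)=\sum_{z'\in Gz\setminus\{z\}}\frac1{|z-z'|^{N-\alpha}},
\end{equation}
where $\omega$ runs over the least action solutions of \eqref{Pinf}. By recent uniqueness theorems, the first supremum is superfluous if $N\ge3$ or $p\ge2$ (see Theorem \ref{known}). Our existence result reads as follows.

\begin{theorem}\label{thm1}
Assume \eqref{range} and $2\le\ell(G)<\infty$. Let $V$ be $G$-invariant and satisfy \eqref{V1} and
\begin{equation}\label{sharp}
\limsup_{|x|\to\infty}|x|^{N-\alpha}\big(V(x)-V_\infty\big)<\kappa_G.
\end{equation}
Then $c_V^G$ is attained by a positive $G$-invariant solution of \eqref{PV}.
\end{theorem}

Under \eqref{old}, or under any exponential bound, the left-hand side of \eqref{sharp} is at most zero. So Theorem \ref{thm1} contains Theorems 1.1, 1.2 and 1.3 of \cite{MPS}, and it covers the missing range of $\alpha$. The reason for the gain is simple. In \cite{CS,MPS} the potential is compared with the overlap of two translates of $\omega$, which is much smaller than their attraction through the Riesz kernel. We capture this attraction with truncated translates, an idea used by Ghimenti and Van Schaftingen \cite{GVS} to find odd solutions of \eqref{Pinf}.

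Most of the paper is spent on showing that \eqref{sharp} cannot be improved. For the minimization problem this holds for all groups and exponents, and even the strict inequality is needed.

\begin{theorem}\label{thm2}
Assume \eqref{range} and $2\le\ell(G)<\infty$. For every $V_\infty>0$ and $A\ge\kappa_G$ there is a radial potential satisfying \eqref{V1} and
\begin{equation}\label{limA}
\lim_{|x|\to\infty}|x|^{N-\alpha}\big(V(x)-V_\infty\big)=A
\end{equation}
for which $c_V^G$ is not attained.
\end{theorem}

One could still hope that a positive invariant solution always exists at some higher level, so that the decay hypothesis in \cite{MPS} could be dropped altogether. Our last result shows that this is false, and that existence fails exactly at $\kappa_G$.

\begin{theorem}\label{thm3}
Let $N\ge3$ and $G=O(N-1)\times O(1)$, so that $\ell(G)=2$. Assume
\begin{equation}\label{range3}
N-1\le\alpha<N,\qquad 2-\frac{N-\alpha}{2(2N-\alpha)}<p\le2.
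\end{equation}
For every $V_\infty>0$ and $A\ge\kappa_G$ there is a $G$-invariant potential satisfying \eqref{V1} and \eqref{limA} for which \eqref{PV} has no positive $G$-invariant solution.
\end{theorem}

The range \eqref{range3} meets that of each of the three theorems of \cite{MPS}. In the physical case, for this group, we conclude that the asymptotics $|x|(V(x)-V_\infty)\to A$ guarantee a positive invariant solution if and only if $A<\|\omega\|_2^2/(16\pi)$. We do not know whether Theorem \ref{thm3} holds in the whole range \eqref{range}, and we make no claim about solutions of higher action for other groups.

Theorems \ref{thm2} and \ref{thm3} both rest on a balance of forces: the potential pushes a distant bump outwards, and the other bumps pull it back. The same balance is used to construct solutions in \cite{WW,HJX}. The difficulty in Theorem \ref{thm3} is that no bound on the action is given, so a solution might have many bumps, or spread over a ring or a large region. We let $V$ be large on a thick slab, which tapers off very slowly. An infinitesimal form of continuous Steiner symmetrization, inspired by \cite{Brock,CHVY}, shows that all bumps are isolated. A Poho\v zaev identity, with a vector field adapted to the slab and to the bumps, then controls the rest of the solution.

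Section \ref{sec2} collects notation and known facts. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. The symmetrization argument is in the Appendix.

\section{Setting of the problem and preliminaries}\label{sec2}

From now on $s=N-\alpha$. Replacing $u$ by $\beta^{(\alpha+2)/(2p-2)}u(\beta x)$ and $V$ by $\beta^2V(\beta x)$ multiplies both sides of \eqref{sharp} by $\beta^{2-s}$. We may therefore assume $V_\infty=1$. We fix a smooth radial function $\zeta$, supported in $B_2$, with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$.

Let $H^1_G$ be the space of $G$-invariant functions in $H^1(\R^N)$, and let $\|\cdot\|$ be the usual $H^1$ norm. Put
\begin{gather*}
e(u)=|\nabla u|^2+Vu^2,\qquad \|u\|_V^2=\int e(u),\qquad \cD(u)=\int(I_\alpha*|u|^p)|u|^p,\\
\mathcal I_V(u)=\frac12\|u\|_V^2-\frac1{2p}\cD(u),\qquad
J_V(u)=\bigg(\frac{\|u\|_V^{2p}}{\cD(u)}\bigg)^{\frac1{p-1}}.
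\end{gather*}
The Nehari set is $\mathcal N_V^G=\{u\in H^1_G\setminus\{0\}:\|u\|_V^2=\cD(u)\}$. On it $J_V(u)=\|u\|_V^2$, so that
\[
c_V^G=\inf_{\mathcal N_V^G}\mathcal I_V=\frac{p-1}{2p}\inf_{H^1_G\setminus\{0\}}J_V.
\]
If $u$ attains $c_V^G$, so does $|u|$. It is then a positive solution, by symmetric criticality and the strong maximum principle. For $V\equiv1$ we have $J_1\ge\|\omega\|^2$ on $H^1(\R^N)\setminus\{0\}$, with equality exactly at the multiples of least action solutions $\omega$.

\begin{theorem}\label{known}
Assume \eqref{range}.
\begin{enumerate}
\item[(i)] {\rm(\cite[Theorems 1, 3, 4]{MVS})} Problem \eqref{Pinf} has least action solutions. Each of them is, up to sign and translation, a positive radial function $\omega\in L^1\cap L^\infty$ with $I_\alpha*\omega^p=O(|x|^{-s})$. It decays exponentially if $p\ge2$, and $\omega^{2-p}=O(|x|^{-s})$ if $p<2$.
\item[(ii)] {\rm(\cite[Theorem 1.3]{FLZ}, \cite[Theorem 1.1]{Ma})} If $p\ge2$ or $N\ge3$, the positive solution of \eqref{Pinf} is unique up to translations.
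\end{enumerate}
\end{theorem}

In the physical case (ii) goes back to \cite{Lieb,MZ}; see also \cite{XZZ}. We use it only at the very end of the proof of Theorem \ref{thm3}.

For a positive solution $u$ of \eqref{PV} we write $\Phi=I_\alpha*u^p$. Since $u\le(-\Delta+\inf V)^{-1}(\Phi u^{p-1})$, the bootstrap of \cite[Proposition 4.1]{MVS} applies and gives
\begin{equation}\label{boot}
\|u\|_r\le C(r,\inf V,M)\qquad\text{if }1<r\le\infty\text{ and }\|u\|\le M.
\end{equation}
Moreover $u\to0$ at infinity, and $u\in C^2$ if $V$ is Lipschitz.

The constant $\kappa_G$ is finite. Indeed, $\|\omega\|_p$ is bounded by \eqref{boot}, all least action solutions have the same $L^2$ norm \cite[Proposition 3.2]{MVS}, and distinct points of an orbit in $\Sigma$ are uniformly separated \cite[Lemma 2.2]{MPS}.

For a Lipschitz vector field $X$ put
\[
Q_X(x,x')=\frac{(X(x)-X(x'))\cdot(x-x')}{|x-x'|^2},\qquad
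d\pi=I_\alpha(x-x')u(x)^pu(x')^p\,dx\,dx'.
\]
Let $V$ be Lipschitz and let $X$ have compact support. Testing the equation with $X\cdot\nabla u$, as in \cite[Proposition 3.1]{MVS}, gives
\begin{equation}\label{poho}
\int\Big[\Big(\frac{e(u)}2-\frac{\Phi u^p}p\Big)\dv X-\nabla u\cdot DX\,\nabla u+\frac{u^2}2X\cdot\nabla V\Big]
+\frac s{2p}\iint Q_X\,d\pi=0.
\end{equation}
If $|x||\nabla V|$ is bounded, this extends to every Lipschitz $X$: apply it to $\zeta(\cdot/R)X$ and use dominated convergence.

\begin{lemma}\label{orbit}
Let $(u_n)$ be bounded in $H^1_G$. Suppose that $|x_n|\to\infty$, $x_n/|x_n|\to z$ and $u_n(\cdot+x_n)\rightharpoonup U$. If $g_1,\dots,g_k\in G$ and the points $g_iz$ are distinct, then
\[
\|u_n\|^2=k\|U\|^2+\Big\|u_n-\sum_{i=1}^kU(g_i^{-1}\cdot-x_n)\Big\|^2+o(1).
\]
\end{lemma}

\begin{proof}
By invariance, the scalar product of $u_n$ with each term of the sum tends to $\|U\|^2$. Different terms are asymptotically orthogonal, because $|g_ix_n-g_jx_n|\to\infty$.
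\end{proof}

\section{Potentials below the threshold}\label{sec3}

\subsection{Asymptotic analysis}

\begin{proposition}\label{upper}
If $V$ is $G$-invariant and satisfies \eqref{V1}, then $\inf_{H^1_G\setminus\{0\}}J_V\le\ell(G)\|\omega\|^2$. Under \eqref{sharp} the inequality is strict.
\end{proposition}

\begin{proof}
Let $z\in\Sigma$, let $\omega$ be as in Theorem \ref{known}(i), and let $\delta>0$ be small. Put
\[
\zeta_R=\zeta\Big(\frac\cdot{\delta R}\Big),\qquad \omega_R=\zeta_R\,\omega,\qquad
\chi_R=\sum_{z'\in Gz}\omega_R(\cdot-Rz')\in H^1_G.
\]
The terms of the sum have disjoint supports. By Theorem \ref{known}(i), the integrals of $\omega^2$ and of $(I_\alpha*\omega^p)\omega^p$ over $\{|x|>\delta R\}$ are $o(R^{-s})$. Hence
\begin{align*}
\|\omega_R\|^2&=\int\zeta_R^2(I_\alpha*\omega^p)\omega^p+\int|\nabla\zeta_R|^2\omega^2\le\|\omega\|^2+o(R^{-s}),\\
\cD(\omega_R)&\ge\cD(\omega)-2\int_{|x|>\delta R}(I_\alpha*\omega^p)\omega^p=\|\omega\|^2+o(R^{-s}).
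\end{align*}
By dominated convergence, the Riesz interaction between the terms centred at $Rz'$ and $Rz''$ is $(A_\alpha\|\omega\|_p^{2p}|z'-z''|^{-s}+o(1))R^{-s}$. Therefore
\[
\cD(\chi_R)\ge\ell(G)\big(\|\omega\|^2+A_\alpha\|\omega\|_p^{2p}\cR(z)R^{-s}\big)+o(R^{-s}).
\]
Since $V\to1$, the first assertion follows by letting $R\to\infty$.

Under \eqref{sharp} we can choose $z$, $\omega$, $\delta$ and $A'>0$ so that $pA'\|\omega\|_2^2<A_\alpha\|\omega\|_p^{2p}\cR(z)$ and, for large $R$, $V\le1+A'R^{-s}$ on $\supp\chi_R$. Then
\[
J_V(\chi_R)\le\ell(G)\|\omega\|^2+\frac{\ell(G)}{p-1}\Big(pA'\|\omega\|_2^2-A_\alpha\|\omega\|_p^{2p}\cR(z)+o(1)\Big)R^{-s},
\]
and the last term is negative for large $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Apply Ekeland's principle on the $C^1$ manifold $\{u\in H^1_G:\cD(u)=1\}$ and rescale. This gives $u_n\in\mathcal N_V^G$ with $\|u_n\|_V^2\to\inf J_V$ and $\mathcal I_V'(u_n)\to0$. The latter convergence holds in $H^{-1}(\R^N)$, because the gradient at an invariant function is invariant. A subsequence converges weakly to a solution $u$. If $u\ne0$, then $u\in\mathcal N_V^G$ attains $c_V^G$ by lower semicontinuity, and we are done.

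Suppose that $u=0$. Then $\|u_n\|^2=\|u_n\|_V^2+o(1)$. As $\cD(u_n)\not\to0$, Lions' vanishing lemma gives $|x_n|\to\infty$ such that, along a subsequence, $u_n(\cdot+x_n)\rightharpoonup U\ne0$. This $U$ solves \eqref{Pinf}, so $\|U\|\ge\|\omega\|$. Lemma \ref{orbit} with $k=\ell(G)$ gives $\inf J_V\ge\ell(G)\|\omega\|^2$, contradicting Proposition \ref{upper}. \qed

\begin{remark}
The proof uses the bound in \eqref{sharp} only in an arbitrarily narrow cone around one direction $z\in\Sigma$ that maximizes $\cR$.
\end{remark}

\section{Potentials at or above the threshold: least action}\label{sec4}

Fix $A\ge\kappa_G$. For $d\ge10$ and a nonincreasing function $a:(0,\infty)\to[A,A+1]$, define
\[
W_{d,a}(x)=s\int_{\max\{|x|,d/2\}}^\infty a(r)r^{-s-1}\,dr.
\]
Then
\begin{equation}\label{W}
0\le W_{d,a}(x),\qquad W_{d,a}(x)+|x||\nabla W_{d,a}(x)|\le C\max\{|x|,d\}^{-s}.
\end{equation}
All our examples have the form
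\begin{equation}\label{form}
V=H_d+W_{d,a},
\end{equation}
where $H_d\ge1$ is Lipschitz and equals $1$ outside a bounded set. Such a potential satisfies \eqref{V1}, and it satisfies \eqref{limA} if $a(r)\to A$ as $r\to\infty$.

\subsection{Asymptotic analysis}

We begin with the balance of forces on a distant bump. No bound on the action is assumed.

\begin{lemma}\label{balance}
Let $u_n$ be positive solutions for the potentials $H_{d_n}+W_{d_n,a_n}$, bounded in $L^\infty$. Let $x_n=T_nz_n$, where $|z_n|=1$, $z_n\to z$, $T_n\ge3d_n/4$ and $T_n\to\infty$. Assume that:
\begin{enumerate}
\item[(i)] $z_n\cdot\nabla H_{d_n}\le0$ in $B_{T_n/2}(x_n)$;
\item[(ii)] $u_n(\cdot+x_n)\to U$ in $L^2_{\rm loc}$;
\item[(iii)] the measures $\mu_n(E)=\int_{T_nE}u_n^p$ satisfy $\sup_n\int(1+|x|)^{-s}d\mu_n<\infty$ and converge vaguely to $m\delta_z+\mu'$, with $z\notin\supp\mu'$.
\end{enumerate}
Then
\[
\|U\|_2^2\,\limsup_{n\to\infty}a_n(2T_n)\le\frac{2A_\alpha m}p\int\frac{z\cdot(z-x)}{|z-x|^{s+2}}\,d\mu'(x).
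\]
\end{lemma}

\begin{proof}
We omit the index in $u_n$ and $T_n$. Take $\delta\in(0,1/8)$ with $\mu'(B_{4\delta}(z))=0$, and set
\[
\cA=\{\delta T/2<|x-x_n|<3\delta T\},\qquad \cA'=\{\delta T\le|x-x_n|\le2\delta T\}.
\]
By (iii), $\int_\cA u^p\to0$. We first show that
\begin{equation}\label{annulus}
\int_{\cA'}\big(e(u)+\Phi u^p\big)=o(T^{-s}).
\end{equation}
Let $0\le\xi\le1$ be supported in $\cA$, with $\xi=1$ on $\cA'$ and $|\nabla\xi|\le C/T$. Put $\eta=\xi^N$. For any $x,x'$, either $\xi(x)\le2\xi(x')$ or $\xi(x)\le C\min\{1,|x-x'|/T\}$. Since $\eta^2\le\xi^s$, this gives
\[
\eta(x)^2I_\alpha(x-x')\le C\eta(x)\eta(x')I_\alpha(x-x')+C\mathbf 1_\cA(x)(T+|x'|)^{-s}.
\]
Let $q=2Np/(N+\alpha)>p$. The Hardy--Littlewood--Sobolev and H\"older inequalities, together with (iii), yield
\[
\int\eta^2\Phi u^p\le C\|\eta u\|_q^2\,\|u\|_{L^q(\cA)}^{2p-2}+CT^{-s}\int_\cA u^p=o(1)\|\eta u\|^2+o(T^{-s}).
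\]
On the other hand,
\[
\|\eta u\|_V^2=\int\eta^2\Phi u^p+\int|\nabla\eta|^2u^2,\qquad |\nabla\eta|^2\le\tfrac12\eta^2+CT^{-2N}\mathbf 1_\cA.
\]
As $\int_\cA u^2\le CT^N$ and $s<N$, we obtain $\|\eta u\|_V^2=o(T^{-s})$. This proves \eqref{annulus}.

Now use \eqref{poho} with $X=\zeta\big((x-x_n)/(\delta T)\big)z_n$. By \eqref{annulus}, the terms containing $DX$ contribute $o(T^{-s-1})$, and so do the pairs with a point in $\cA'$. The other pairs with $Q_X\ne0$ have one point in $B_{\delta T}(x_n)$ and one outside $B_{2\delta T}(x_n)$. Hence (iii) gives
\[
T^{s+1}\frac s{2p}\iint Q_X\,d\pi\longrightarrow\frac{sA_\alpha m}p\int\frac{z\cdot(z-x)}{|z-x|^{s+2}}\,d\mu'(x).
\]
Finally, $X\cdot\nabla V\le0$ almost everywhere, and on $B_R(x_n)$, for fixed $R$, we have $X\cdot\nabla V\le-(s\,a_n(2T)+o(1))T^{-s-1}$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

The next observation lets us reach the endpoint $A=\kappa_G$.

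\begin{lemma}\label{select}
For $d\ge d_0$ and each $a$, let $\cS(d,a)$ be a set of solutions for the potential \eqref{form}. Suppose that a number $T\ge3d/4$ is assigned to each $u\in\cS(d,a)$, in such a way that
\begin{equation}\label{criterion}
\limsup_{n\to\infty}a_n(2T_n)\le\kappa_G\qquad\text{whenever }u_n\in\cS(d_n,a_n)\text{ and }T_n\to\infty.
\end{equation}
Then $\cS(d,a)=\emptyset$ for some $d$ and some $a$ with $a(r)\to A$.
\end{lemma}

\begin{proof}
By \eqref{criterion} there are $R_1<R_2<\dots$, tending to infinity, such that $a(2T)<A+1/j$ whenever $u\in\cS(d,a)$ and $T\ge R_j$. Let $a=A+1$ on $(0,2R_1)$ and $a=A+1/j$ on $[2R_j,2R_{j+1})$. For this $a$, no solution has $T\ge R_1$. It remains to take $d\ge\max\{d_0,2R_1\}$.
\end{proof}

When checking \eqref{criterion} we may pass to subsequences, and we do so without comment.

\subsection{Proof of Theorem \ref{thm2}}

Take $H_d=1+(d-|x|)^+$, and let $\cS(d,a)$ be the set of positive solutions attaining $c_V^G$. For $u\in\cS(d,a)$, Proposition \ref{upper} gives
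\[
\|\omega\|^2\le\cD(u)=\|u\|_V^2\le\ell(G)\|\omega\|^2.
\]
By Lions' lemma there is a point $x_u$ with $\int_{B_1(x_u)}u^2\ge c$, where $c>0$ is independent of $d$, $a$ and $u$. Put $T=|x_u|$. Since $\int(d-|x|)^+u^2\le C$, we have $T\ge3d/4$ for large $d$.

Consider a sequence with $T_n\to\infty$ and write $x_n=x_{u_n}$. We may assume $x_n/T_n\to z$ and $u_n(\cdot+x_n)\rightharpoonup U\ne0$. The potentials are at least $1$, so $-\Delta U+U\le(I_\alpha*U^p)U^{p-1}$. Thus $\|U\|^2\le\cD(U)$, and
\[
\|U\|^2\ge J_1(U)\ge\|\omega\|^2.
\]
Lemma \ref{orbit} now shows that $z\in\Sigma$, that $U$ is a least action solution of \eqref{Pinf}, and that the remainder in that lemma tends to zero in $H^1$ for $k=\ell(G)$. By \eqref{boot} and interpolation, it tends to zero in $L^p$ as well.

So Lemma \ref{balance} applies with $m=\|U\|_p^p$ and $\mu'=m\sum_{z'\in Gz\setminus\{z\}}\delta_{z'}$. Since $z\cdot(z-z')=\frac12|z-z'|^2$, it gives
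\[
\limsup a_n(2T_n)\le\frac{A_\alpha\|U\|_p^{2p}}{p\|U\|_2^2}\,\cR(z)\le\kappa_G.
\]
We conclude by Lemma \ref{select}. \qed

\section{Potentials at or above the threshold: arbitrary action}\label{sec5}

In this section $N\ge3$, $G=O(N-1)\times O(1)$ and \eqref{range3} holds, that is,
\begin{equation}\label{srange}
0<s\le1,\qquad 0\le2(2-p)(N+s)<s.
\end{equation}
Write $x=(y,t)\in\R^{N-1}\times\R$. In \eqref{form} we take $H_d=e^\lambda$, where
\[
\lambda(x)=(h(y)-|t|)^+,\qquad h(y)=\Big(d-\frac1d\log^+\frac{|y|}d\Big)^+.
\]
Thus $\lambda$ is the depth inside the bounded slab $S=\{|t|<h(y)\}$. Note that
\begin{equation}\label{h}
h(y)=d\ \text{ for }|y|\le d,\qquad |\nabla h|\le d^{-2},\qquad |y||\nabla h|\le d^{-1}.
\end{equation}
Now $\cS(d,a)$ denotes the set of all positive $G$-invariant solutions. Constants never depend on $d$, on $a$ or on $u\in\cS(d,a)$.

\subsection{Asymptotic analysis}

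We start with local bounds. The use of positivity to bound the local mass is in the spirit of \cite{MVS2}. Let $c_N$ be the first Dirichlet eigenvalue of the unit ball.

\begin{lemma}\label{local}
Let $u\in\cS(d,a)$.
\begin{enumerate}
\item[(i)] If $V\le\bar V$ in $B_r(x)$, then $\inf_{B_r(x)}\Phi\le(\bar V+c_Nr^{-2})u(x)^{2-p}$.
\item[(ii)] $u\le Ce^{-\lambda/2}$ and $\Phi\le C$ in $\R^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A multiple of the first eigenfunction of $B_r(x)$ touches $u$ from below at an interior point $x'$. There $u(x')\le u(x)$ and $-\Delta u(x')\le c_Nr^{-2}u(x')$. The equation at $x'$ gives the claim.

(ii) Let $\Psi=(1+|\cdot|)^{-s}*u^p$. Then $\Phi\ge c\Psi(x)$ in $B_2(x)$, and $\int_{B_1(x)}u^p\le C\Psi(x)$. If $B_2(x)\cap S=\emptyset$, part (i) gives
\[
\Psi(x)\le C\inf_{B_1(x)}u^{2-p}\le C\Psi(x)^{(2-p)/p},
\]
and so $\Psi(x)\le C$. Every $x$ lies within distance $\lambda(x)+3$ of such a point $\bar x$. Hence $\Psi\le C(1+\lambda)^s$ everywhere. Let $M=\max\{1,\|u\|_\infty\}$. Splitting the convolution at the radius $M^{-p/N}$, we obtain
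\begin{equation}\label{PhiPsi}
\Phi\le CM^{ps/N}(1+\Psi)\le CM^{ps/N}(1+\lambda)^s.
\end{equation}

Suppose that $M=u(x_0)>1$, and put $l=\log(2M)$. The equation at $x_0$ gives $e^{\lambda(x_0)}\le\Phi(x_0)$, so $1+\lambda(x_0)\le Cl$. Thus $-\Delta u\le CM^{1+ps/N}l^s$ in $B_1(x_0)$. The mean of $u$ over the ball of centre $x_0$ and radius $cM^{-ps/(2N)}l^{-s/2}$ is then at least $M/2$. It follows that
\[
cM^{p(1-s/2)}l^{-sN/2}\le\int_{B_1(x_0)}u^p\le Cl^s,
\]
which proves $M\le C$.

Given $x$, the function $u(x')-M|x'-x|^2$ attains its maximum over $\overline{B_1(x)}$ at an interior point $x'$. There $u(x)\le u(x')$ and $V(x')u(x')\le2NM+C\Phi(x')$. By \eqref{PhiPsi}, $u\le Ce^{-\lambda/2}$. Consequently the ball $B_{\lambda(x)/4}(x)$ makes a bounded contribution to $\Psi(x)$. Its complement contributes at most $C\Psi(\bar x)$. So $\Psi\le C$, and $\Phi\le C$ by \eqref{PhiPsi}.
\end{proof}

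\begin{lemma}\label{limit}
Let $u_n\in\cS(d_n,a_n)$ and $t_n\to\infty$, with $t_n-d_n$ bounded below. Suppose that $\liminf\int_{B_R(t_ne_N)}u_n^p>0$ for some $R$. Then $t_n-d_n\to\infty$. Along a subsequence, locally uniformly,
\[
u_n(\cdot+t_ne_N)\to U,\qquad \Phi_n(\cdot+t_ne_N)\to\Theta=c_0+I_\alpha*U^p,
\]
where $c_0\ge0$ is a constant. The function $U$ is a positive solution of $-\Delta U+U=\Theta U^{p-1}$, radially nonincreasing about some point.
\end{lemma}

\begin{proof}
Along any subsequence on which $d_n-t_n\to t_0\in[-\infty,\infty)$, the translated potentials converge locally uniformly to $\exp((t_0-t)^+)$. Lemma \ref{local} and elliptic estimates give the limits $U\not\equiv0$ and $\Theta$. After translation, the Riesz potential of the mass outside $B_r$ has gradient at most $C/r$ in $B_{r/2}$. Hence $\Theta-I_\alpha*U^p$ is a nonnegative constant. By the strong maximum principle and Schauder estimates, $U$ is positive and of class $C^2$. Lemma \ref{steiner} shows that $t_0=-\infty$ and gives the symmetry.
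\end{proof}

\begin{lemma}\label{bumps}
For every $\eta>0$ there are $R_\eta,c_\eta>0$ with the following property. Let $\Lambda>0$, let $d$ be large in terms of $\eta$ and $\Lambda$, and let $u\in\cS(d,a)$. Then there are $k\ge0$ points $x_i=t_ie_N$, with $t_1\ge d+\Lambda$ and $t_{i+1}-t_i\ge\Lambda$, such that
\[
u<\eta\quad\text{outside }\bigcup_{i}B_{R_\eta}(\pm x_i),\qquad \int_{B_{R_\eta}(x_i)}u^p\ge c_\eta.
\]
\end{lemma}

\begin{proof}
Suppose that $u(x)\ge\eta$, with $x=(y,t)$. Since $-\Delta u\le C$, the mean value inequality gives $\int_{B_1(x)}u^p\ge c_\eta$. The same holds along the orbit of $x$, which contains a circle of radius $|y|$. As $s\le1$, this implies $\Phi(x)\ge c\,c_\eta\log|y|$. By Lemma \ref{local}, $|y|\le C_\eta$ and $\lambda(x)\le C_\eta$. For large $d$ it follows that $|t|\ge d-C_\eta$.

Let $Z$ be the bounded set of all $t\ge0$ such that $u(y,t)\ge\eta$ for some $y$. Any limit $U$ in Lemma \ref{limit} satisfies $I_\alpha*U^p\le C$. So $\{U\ge\eta\}$, if nonempty, is a ball of diameter less than some $R'_\eta$. Arguing by contradiction with $d\to\infty$, Lemma \ref{limit} shows that $Z\subset[d+\Lambda,\infty)$ and that no two points of $Z$ have distance in $[R'_\eta,\Lambda]$. Let $\{t_i\}$ be a maximal $R'_\eta$-separated subset of $Z$, and take $R_\eta=R'_\eta+C_\eta+1$.
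\end{proof}

The main estimate involves several parameters, which will be fixed in the order
\[
\eps,\quad r_1=\sqrt{c_N}/\eps,\quad r_2,\quad \eta,\quad R=\max\{2r_2,R_\eta\},\quad \Lambda,\quad d_0.
\]
We always require $0<\eps<1/10$, $r_2\ge\eps^{-2}$ and $\eps\Lambda>R$. Given the points of Lemma \ref{bumps}, put
\[
L_i=\eps\min\Big\{t_i,\ \min_{j\ne i}|t_i-t_j|\Big\}\ge\eps\Lambda,\qquad O_i=B_{L_i}(x_i).
\]
The balls $\pm O_i$ are disjoint. For $b\in\{s,s+\eps\}$ define
\[
w_b(x)=\Big(\frac{\max\{|x\mp x_i|,R\}}{L_i}\Big)^b\ \text{ in }\pm O_i,\qquad w_b=1\ \text{ elsewhere}.
\]
Then $|\nabla\log w_b|\le1/r_2$. Finally, let
\[
\cE_b=\int w_b\,e(u),\qquad \cP_b=\int w_b\Phi u^p,\qquad \Pi=\sum_{i<j}|t_i-t_j|^{-s}.
\]

\begin{proposition}\label{main}
The parameters can be chosen so that, for $d\ge d_0$, every $u\in\cS(d,a)$ has $k\ge1$ and satisfies
\[
\cE_s+\cP_s+\Pi\le Ct_1^{-s}.
\]
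\end{proposition}

\begin{proof}
In Steps 1--3 we omit the index $b$. In this proof, $C$ denotes constants independent of all the parameters, while $C_*$ may depend on $\eps$, $r_2$, $\eta$ and $R$. We put $\cL=\sum_iL_i^{-b}$, and write $\Err$ for any quantity bounded by $C\eps\cE+C_*\cL$. Testing the equation with $wu$ gives
\begin{equation}\label{EP}
|\cE-\cP|\le\eps^2\cE.
\end{equation}

\smallskip\noindent{\bf Step 1.} We show that the gradient and the slab carry little weighted energy:
\begin{equation}\label{small}
\int w\big(|\nabla u|^2+(\Phi u^p-u^2)^+\big)+\int_Sw\big(e(u)+\Phi u^p\big)=\Err.
\end{equation}
The main point is the bound
\begin{equation}\label{excess}
\int w(\Phi u^p-u^2)^+\le C\eps^2\cE+C_*\cL.
\end{equation}
Write $I_\alpha=K_1+K_2$ with $K_2=\min\{I_\alpha,A_\alpha r_2^{-s}\}$, and put $\Phi_j=K_j*u^p$. Then $|\nabla\log\Phi_2|\le1/r_2$. Let $S_1=\{|t|<h(y)+2r_1\}$. For $x\notin S_1$ and large $d$ we have $V\le1+\eps^2$ in $B_{r_1}(x)$. So, if $r_2$ is large, Lemma \ref{local}(i) gives
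\begin{equation}\label{outside}
\Phi_2\le(1+3\eps^2)u^{2-p}\qquad\text{outside }S_1.
\end{equation}
For $x\in S_1$ let $\bar x=(y,\pm(h(y)+2r_1))$, with the sign of $t$. Then $|x-\bar x|\le\lambda(x)+2r_1$.

If $p=2$, comparison with $\bar x$ shows that, for large $r_2$,
\[
\Phi_2\le(1+4\eps^2)e^{\lambda/r_2}\le1+C\eps^2V\qquad\text{in }S_1.
\]
If $p<2$, put $F=w\Phi_2^{2/(2-p)}$, so that $|\nabla\log F|\le C/r_2$. For large $r_2$, Young's inequality gives in $S_1$
\[
w\Phi_2u^p\le\eps^2wVu^2+C_\eps V^{-\frac p{2-p}}F\le\eps^2wVu^2+2C_\eps e^{-\lambda}F(\bar x).
\]
Averaging \eqref{outside} over a vertical segment of length $r_2$ starting at $\bar x$, we get
\[
F(\bar x)\le\frac C{r_2}\int_\R(wu^2)(y,\tau)\,d\tau.
\]
The integral of $e^{-\lambda}$ over a vertical section of $S_1$ is at most $2+4r_1$. Hence $\int_{S_1}w\Phi_2u^p\le2\eps^2\cE$ for large $r_2$.

In both cases we can fix $r_2$ so that $\int w(\Phi_2u^p-u^2)^+\le C\eps^2\cE$. The kernel $K_1$ is integrable and supported in $\overline{B_{r_2}}$. Therefore
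\[
\int w\Phi_1u^p\le C\|K_1\|_1\int wu^{2p}\le C\|K_1\|_1\eta^{2p-2}\cE+C_*\cL.
\]
Choosing $\eta$ small, we obtain \eqref{excess}.

By \eqref{EP} and \eqref{excess},
\[
\int w\big(|\nabla u|^2+(V-1)u^2\big)\le C\eps^2\cE+C_*\cL.
\]
Where $\lambda\ge1$ we have $V-1\ge1$. The set $\{0<\lambda<1\}$ has vertical sections of length at most $2$, and on each vertical line
\[
\sup_t\,wu^2\le\int_\R|\partial_t(wu^2)|\,dt\le\int_\R w\big(2\eps u^2+\eps^{-1}|\partial_tu|^2\big)\,dt.
\]
Thus $\int_Swu^2=\Err$, and \eqref{small} follows.

\smallskip\noindent{\bf Step 2.} We construct the vector field. Let $Y(x)=\pm x_i+w(x)(x\mp x_i)$ in $\pm O_i$, and $Y(x)=x$ elsewhere. This map preserves each ball. Its derivative is symmetric, with eigenvalues in $[w,(1+b)w]$ and trace at most $(N+b)w$. We claim that
\begin{equation}\label{QY}
Q_Y(x,x')\ge\frac{w(x)+w(x')}2,\qquad |Y(x)-Y(x')|\le3Q_Y(x,x')|x-x'|.
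\end{equation}
The second inequality follows by integrating $DY$ along the segment from $x$ to $x'$. When there is a single ball, with centre moved to the origin, the first follows from
\[
(wx-w'x')\cdot(x-x')=\frac{w+w'}2|x-x'|^2+\frac{w-w'}2\big(|x|^2-|x'|^2\big),
\]
where $w=w(x)$ and $w'=w(x')$. The general case follows because both $Q_Y-1$ and $w-1$ are sums of the contributions of the single balls.

Let $\theta=\min\{t_1/d,(1-\eps)^{-1}\}$, with $\theta=1$ if $k=0$. Define
\[
X=Y-(g\circ Y)\,e_N,\qquad g(y,t)=\operatorname{sign}(t)\min\{3|t|,\theta h(y)\}.
\]
Then $|X|\le C|x|$ and $|DX|\le Cw$. Moreover $X=(wy,X_N)$, with $X_N$ odd in $t$. Put
\[
\Omega=\{t>h(y)\}\cup\bigcup_iO_i,\qquad S'=\R^N\setminus(\Omega\cup-\Omega).
\]
Up to a null set $S'\subset S$, and $w=1$ on $S'$. In $\Omega$ we have $g\circ Y=\theta h(wy)$. By \eqref{h} and \eqref{QY}, for large $d$,
\begin{equation}\label{same}
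0\le\dv X\le(N+s+2\eps)w\ \text{ in }\Omega,\qquad Q_X\ge(1-\eps)Q_Y\ \text{ in }\Omega\times\Omega.
\end{equation}
The same holds in $-\Omega$. Next we check that
\begin{equation}\label{mirror}
Q_X(x,x')\ge-4\eps(w+w')\qquad\text{for }x\in\Omega,\ x'\in-\Omega.
\end{equation}
In $\Omega$ we have $X_N\ge-2\eps tw$. Indeed, outside the balls $X_N\ge(1-\theta)t$, and in $O_i$ we have $X_N\ge w(t-t_i)$ because $\theta h\le t_i$. For the horizontal components assume, by symmetry, that $w'\le w$. Then
\[
(wy-w'y')\cdot(y-y')\ge-(w-w')|y'||x-x'|.
\]
If $w'<w$, then $x'$ lies in one of the balls, and so $|y'|\le2\eps|t'|\le2\eps|x-x'|$. This proves \eqref{mirror}.

Finally, the slab acts with the right sign, up to a small error:
\begin{equation}\label{wall}
X\cdot\nabla e^\lambda\ge-d^{-1}wV.
\end{equation}
It suffices to consider $S\cap\{t>0\}$, where the left-hand side is $e^\lambda(wy\cdot\nabla h-X_N)$. By \eqref{h} we only need $X_N\le0$ there. Outside the balls this is clear. If $O_i$ meets $S$, then $i=1$ and $(1-\eps)t_1<d$. In that case $\theta d=t_1$ and $L_1<d$, so $X_N=w(t-t_1)\le0$ in $O_1\cap S$.

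\smallskip\noindent{\bf Step 3.} We insert $X$ in \eqref{poho}. Put
\[
\cG=2\iint_{\Omega\times\Omega}Q_Y\,d\pi,\qquad \cV=\int\max\{|x|,d\}^{-s}u^2.
\]
By \eqref{small}, the pairs with a point in $S'$ have $\pi$-measure $\Err$. Reflecting a point of $-\Omega$ into $\Omega$ brings it closer to every point of $\Omega$. Hence, by \eqref{QY},
\begin{equation}\label{PG}
\cP=\iint w(x)\,d\pi\le4\iint_{\Omega\times\Omega}w(x)\,d\pi+\Err\le2\cG+\Err.
\end{equation}
For small $\eps$ this and \eqref{EP} give $\cE\le C\cG+C_*\cL$. By \eqref{same} and \eqref{mirror},
\[
\iint Q_X\,d\pi\ge(1-\eps)\cG-\Err.
\]
Moreover
\[
\frac{e(u)}2-\frac{\Phi u^p}p\ge-\frac{2-p}{2p}\Phi u^p-\frac12(\Phi u^p-u^2)^+.
\]
By \eqref{small}, \eqref{same}, \eqref{wall} and \eqref{W}, the first integral in \eqref{poho} is therefore at least
\[
-\frac{2-p}{2p}(N+s)\cP-\Err-C\cV.
\]
Using \eqref{PG}, we arrive at
\[
\big(s-2(2-p)(N+s)-C\eps\big)\cG\le C_*\cL+C\cV.
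\]
By \eqref{srange}, we can fix $\eps$ so that the coefficient on the left is positive.

On $B_R(x_i)\times B_R(x_j)$, with $i\ne j$, we have $Q_Y\ge1-2R/|x-x'|\ge1/2$. So $\Pi\le C_*\cG$ by Lemma \ref{bumps}. We have proved
\begin{equation}\label{both}
\cE_b+\Pi\le C_*\Big(\sum_iL_i^{-b}+\cV\Big)\qquad\text{for }b=s\text{ and }b=s+\eps.
\end{equation}

\smallskip\noindent{\bf Step 4.} We absorb the right-hand side. Let $\Gamma=\sum_it_i^{-s}$. By the definition of $L_i$,
\[
\sum_iL_i^{-s}\le C_*(\Gamma+\Pi),\qquad \sum_iL_i^{-s-\eps}\le C_*\Lambda^{-\eps}(\Gamma+\Pi).
\]
In $O_i$ we have $|x|^{-s}\le L_i^{-s}\le w_s|x-x_i|^{-s}$. Hence, for $R\le r\le d$,
\[
\cV\le Cr^N\Gamma+r^{-s}\cE_s.
\]
For large $r$, the case $b=s$ of \eqref{both} gives $\cE_s\le C_*(\Pi+r^N\Gamma)$. The case $b=s+\eps$ then gives
\[
\Pi\le C_*(\Lambda^{-\eps}+r^{-s})\Pi+C_*r^N\Gamma.
\]
Fix $r$ and $\Lambda$ large, and then $d_0$. We obtain $\cE_s+\Pi\le C'\Gamma$ with a fixed constant $C'$. Since $\cE_s>0$, this forces $k\ge1$.

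Finally $\Pi\ge\sum_j(j-1)t_j^{-s}$, so $\Gamma\le nt_1^{-s}+\Pi/n$ for every integer $n\ge1$. Taking $n\ge2C'$ gives $\Gamma\le2nt_1^{-s}$. Together with \eqref{EP}, this completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Fix the parameters as in Proposition \ref{main}. To $u\in\cS(d,a)$ we assign $T=t_1$, the position of its innermost bump. By Lemma \ref{select}, it is enough to prove \eqref{criterion}.

We first claim that
\begin{equation}\label{mass}
\int(T+|x|)^{-s}u^p\le C\cP_s\le CT^{-s}.
\end{equation}
Outside the balls $\pm O_i$ we have $w_s=1$, and the mass near $x_1$ gives $\Phi\ge c(T+|x|)^{-s}$. For $x,x'\in O_i$ we have $(w_s(x)+w_s(x'))I_\alpha(x-x')\ge cL_i^{-s}$. Since $|x|\ge L_i$ in $O_i$ and $\int_{O_i}u^p\ge c_\eta$,
\[
\int_{O_i}|x|^{-s}u^p\le CL_i^{-s}\Big(\int_{O_i}u^p\Big)^2\le C\int_{O_i}w_s\Phi u^p.
\]
Summing these estimates gives \eqref{mass}.

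Next we show that, at the scale $T$, all the mass lies near the bumps. The bound on $\Pi$ shows that the points $\pm x_i$ are $cT$-separated. Let $\varrho$ be the distance from this set of points, and let $M\ge2$. In $B_{MT}$ we have $w_s\ge c_M(\varrho/T)^s$. So the bound on $\cE_s$ gives $\int_{B_{MT}}\varrho^su^2\le C_M$. By \eqref{srange}, $sp>N(2-p)$. H\"older's inequality then yields
\begin{equation}\label{tight}
\int_{B_{MT}\cap\{\varrho>r\}}u^p\le C_M\,r^{-(sp-N(2-p))/2}\qquad\text{for }r\ge1.
\end{equation}

Now let $u_n\in\cS(d_n,a_n)$ with $T_n\to\infty$. Let $U$ be the limit of $u_n(\cdot+T_ne_N)$ given by Lemma \ref{limit}. By \eqref{mass}, $U\in L^p$, and the mass outside $B_r(T_ne_N)$ contributes at most $C(r^{-s}+T_n^{-s})$ to $\Phi_n(T_ne_N)$. Hence $c_0=0$. Testing the equation of $U$ with $\zeta(\cdot/r)^2U$ and letting $r\to\infty$ shows that $U\in H^1$. So $U$ is a positive solution of \eqref{Pinf}. By Theorem \ref{known}(ii), it is a translate of $\omega$.

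By \eqref{mass} and \eqref{tight}, the measures $\mu_n$ of Lemma \ref{balance} converge vaguely to a locally finite sum
\[
\sum_{j\ge1}m_j(\delta_{\tau_je_N}+\delta_{-\tau_je_N}),\qquad 1=\tau_1<\tau_2<\dots,\qquad m_1=\|\omega\|_p^p.
\]
Also $\partial_tH_d\le0$ for $t>0$. Lemma \ref{balance} therefore applies with $z_n=e_N$, and gives
\[
\|\omega\|_2^2\limsup a_n(2T_n)\le\frac{2A_\alpha m_1}p\bigg[\frac{m_1}{2^{s+1}}+\sum_{j\ge2}m_j\Big(\frac1{(\tau_j+1)^{s+1}}-\frac1{(\tau_j-1)^{s+1}}\Big)\bigg].
\]
The last sum is nonpositive: each outer pair of bumps pulls the innermost bump outwards. Since $\Sigma=\{\pm e_N\}$ and $\cR(e_N)=2^{-s}$, we obtain $\limsup a_n(2T_n)\le\kappa_G$. This is \eqref{criterion}. \qed

\appendix
\section{A technical lemma}

The following lemma concerns solutions whose action may be infinite. Its proof is a first-order version of continuous Steiner symmetrization \cite{Brock}. The positivity of the interaction between level intervals is the idea used in \cite{CHVY} for aggregation equations.

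\begin{lemma}\label{steiner}
Let $N\ge3$, $0<s\le1$, $1<p\le2$ and $c_0\ge0$. Let $U\in C^2(\R^N)$ be positive and bounded, with $\Theta=c_0+I_\alpha*U^p$ bounded. Suppose that
\[
-\Delta U+\widetilde VU=\Theta U^{p-1},
\]
where either $\widetilde V\equiv1$ or $\widetilde V=\exp((t_0-x_N)^+)$ for some $t_0\in\R$. Then $\widetilde V\equiv1$, and $U$ is radially nonincreasing about some point.
\end{lemma}

\begin{proof}
{\bf Step 1.} We exclude the second potential. Since $s\le1$, the function $(1+|x|)^{-1}U^p$ is integrable, and so $\int_{B_R}U^p=o(R)$. Testing with $\zeta(\cdot/R)^2U$ gives
\begin{equation}\label{oR}
\int_{B_R}\big(|\nabla U|^2+\widetilde VU^2+U^p\big)=o(R).
\end{equation}
For compactly supported fields, \eqref{poho} holds for $U$ with $\Theta$ in place of $\Phi$. Take $X=\zeta(\cdot/R)e_N$. Then $|DX|$ and $|Q_X|$ are at most $C/R$, and $Q_X$ vanishes unless one of the points is in $B_{2R}$. By \eqref{oR}, $\int\zeta(\cdot/R)U^2\partial_N\widetilde V\to0$. This forces $\widetilde V\equiv1$.

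\smallskip\noindent{\bf Step 2.} We derive two inequalities for a nonnegative $v\in C^2_c(\R^N)$. Write $x=(x_1,\hat x)$. An \emph{interval of $v$} is a component $J=(a_J,b_J)$ of $\{x_1:v(x_1,\hat x)>\tau\}$, labelled by $\tau>0$ and $\hat x$. Let $c_J$ be its midpoint, and put $[\varphi]_J=\varphi(b_J,\hat x)-\varphi(a_J,\hat x)$. Let $\nu$ be the measure on intervals obtained by counting components and integrating in $d\tau\,d\hat x$. The layer cake formula and the one-dimensional coarea formula give, for $q\ge1$ and continuous $\varphi$,
\begin{equation}\label{layer}
q\int\tau^{q-1}\Big(\int_J\varphi\Big)d\nu=\int\varphi\,v^q,\qquad
\int|[\varphi]_J|\,d\nu\le\int|\varphi||\partial_1v|.
\end{equation}

Let $K$ be $I_\alpha$ or a heat kernel. For intervals on different lines define
\[
F_K(J,J')=-\int_J\int_{J'}\partial_1K(x-x')\,dx_1'\,dx_1=-F_K(J',J).
\]
Put $\sigma=c_J-c_{J'}$ and $k(r)=K(r,\hat x-\hat x')$. Let $\gamma$ be the convolution of the indicator functions of $J-c_J$ and $J'-c_{J'}$. It is even, and nonincreasing on $(0,\infty)$. Hence
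\[
F_K(J,J')=-(\gamma*k)'(\sigma)=\int_0^\infty|\gamma'(r)|\big(k(\sigma-r)-k(\sigma+r)\big)\,dr
\]
has exactly the sign of $\sigma$. Let $f=\arctan$. By \eqref{layer} and antisymmetry,
\begin{equation}\label{pairs}
-\int f(c_J)\tau^{q-1}[K*v^q]_J\,d\nu
=\frac q2\iint\big(f(c_J)-f(c_{J'})\big)F_K(J,J')(\tau\tau')^{q-1}d\nu\,d\nu\ge0.
\end{equation}
The integrals converge absolutely because $s+1<N$.

Take $q=1$ and the heat kernel $K_\delta$ at time $\delta$. We have $[v]_J=0$, and $(K_\delta*v-v)/\delta\to\Delta v$ uniformly as $\delta\to0$. So \eqref{layer} and \eqref{pairs} yield
\begin{equation}\label{lap}
-\int f(c_J)[\Delta v]_J\,d\nu\ge0.
\end{equation}

\smallskip\noindent{\bf Step 3.} We truncate $U$. Choose a smooth $\xi:\R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, such that $\xi^{2-p}$ is Lipschitz. For $p=2$ we read $\xi^{2-p}$ as $1$. Put $\xi_R=\xi(|x|-R)$ and $v=\xi_RU$, with $R\ge1$. Then
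\[
-\Delta v+v=(I_\alpha*v^p+\Theta_R)v^{p-1}+E_R,
\]
where
\[
\Theta_R=c_0+(\xi_R^{2-p}-1)\Theta+I_\alpha*(U^p-v^p),\qquad E_R=-2\nabla\xi_R\cdot\nabla U-U\Delta\xi_R.
\]
The function $\big((1+|\cdot|)|\nabla I_\alpha|\big)*U^p$ is bounded, and hence so is $\nabla\Theta$. The quantity $\beta(R)=\int(v^p|\nabla\Theta_R|+|E_R||\nabla v|)$ thus satisfies
\[
\beta(R)\le C\int_{B_{R+1}\setminus B_R}\big(|\nabla U|^2+U^p\big)
+\int_{|x|<R+1}\int_{|x'|>R}|\nabla I_\alpha(x-x')|U(x)^pU(x')^p.
\]
A given pair $(x,x')$ occurs in the last integral only for $R$ in an interval of length at most $1+|x-x'|$. By \eqref{oR}, $\int_{R_0}^{2R_0}\beta(R)\,dR=o(R_0)$. Therefore $\beta(R_n)\to0$ along some sequence $R_n\to\infty$.

\smallskip\noindent{\bf Step 4.} At both ends of an interval $v=\tau$, and so
\[
-[\Delta v]_J=\tau^{p-1}[I_\alpha*v^p]_J+\tau^{p-1}[\Theta_R]_J+[E_R]_J.
\]
Multiply by $f(c_J)$ and integrate. By \eqref{layer} and \eqref{lap}, the double integral in \eqref{pairs}, with $K=I_\alpha$ and $q=p$, is at most $C\beta(R)$.

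Almost every interval of $U$ is bounded, because $(1+|x|)^{-1}U^p$ is integrable. Each bounded interval of $U$ is an interval of $v$ for large $R$. Taking $R=R_n$ and using Fatou's lemma, we find that almost all intervals of $U$ have the same midpoint $c$. So $U$ is symmetric about $\{x_1=c\}$ and nonincreasing in $|x_1-c|$.

The same holds in every direction. After a translation, $U$ is even in each coordinate. A hyperplane of symmetry missing the origin would then make $U$ periodic, contrary to \eqref{oR}. Hence $U$ is radial and nonincreasing.
\end{proof}

\end{document}
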